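\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title{How Many Statistics Replace a Distribution?\\
Tight Bounds for Robust Stochastic Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Recent work shows that even complete moment sequences are a poor substitute for
distributions in online decision making. We determine how much information a good
substitute must contain. Each of $n$ independent nonnegative values is described
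by a summary of its own distribution, and the goal is to earn a $1-\eps$ fraction
of what the optimal fully informed policy earns.

We prove that $\Theta(\log n/\sqrt\eps)$ continuous statistics per distribution
are necessary and sufficient. The same order holds for arbitrary bits
accompanying the mean. Generalized moments $\E f(X)$ are less efficient: the
optimal number of test functions is $\Theta(\log n/\eps)$, for
$\eps\ge n^{-1/4}$. The summaries need no assumption on tails or scale, and they
work simultaneously for all finite multistage problems with nonnegative linear
rewards, including online selection under any feasibility constraint. The lower
bounds already hold for selecting one item in a fixed order.

With $k=o(\log n)$ continuous statistics, the optimal prophet ratio is
$(1+o(1))\,2k/\ln n$. Thus the logarithmic barrier known for moments affects
every continuous summary of bounded size. The secretary problem has a threshold
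at the same size: its robust value tends to $1/e$ when $k=o(\log n)$ and to
$0.5801\ldots$ when $k=\omega(\log n)$. For posted pricing, no finite continuous
summary gives any positive guarantee.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bayesian models of online allocation hand the decision maker one distribution per
item. Distributionally robust optimization replaces each distribution by a few
numbers, traditionally moments \cite{Sca58,DY10}. This replacement can be very
costly. Correa, Cristi, Livanos, Verdugo, and Zhang \cite{CCLVZ26} proved that the
optimal prophet ratio for $n$ items is $\Theta(1/\log n)$ even if all moments are
known. Cristi, Russo, and Zhang \cite{CRZ26} then showed that all moments give no
guarantee for newsvendor or pricing decisions, and no improvement over the
classical rule in the secretary problem.

These theorems rule out one choice of statistics. They leave open whether another
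choice, such as a few quantiles, tail averages, or learned features, would
succeed. We optimize over the choice. \emph{What is the smallest summary of each
distribution that supports nearly optimal decisions, and what can be achieved with
less?}

\subsection{Our Contributions and Technical Summary}

A summary is a deterministic function of one item's distribution. We consider $k$
real statistics that depend continuously on the distribution, $k$ arbitrary bits
together with the mean, and $k$ linear statistics $\E f(X)$. Some restriction such
as continuity is needed when counting real numbers, since one unrestricted real
can encode an entire distribution.

\paragraph{Key Constructions.}
\begin{enumerate}[label=(\Alph*),leftmargin=*]
\item \underline{\emph{Faithful summaries} (\textbf{Theorem~\ref{thm:faithful}}).}
The value of a multistage problem is controlled by the functions
$t\mapsto\E(X_i-t)^+$, and it tolerates an error of order $\eps t/n$ in each
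(Lemma~\ref{lem:transfer}). We meet this tolerance by approximating one planar
convex set at each of $O(\log n)$ probability scales. A linear version sums
weighted probabilities over residue classes of a geometric grid, so a fixed
finite list of test functions serves distributions of every scale.
\item \underline{\emph{Separators for arbitrary summaries}
(\textbf{Theorem~\ref{thm:separator} and Lemma~\ref{lem:linear}}).}
The constructions in \cite{CCLVZ26,CRZ26} use algebraic identities for powers. To
handle an unspecified summary, we give a distribution independent parameters at
many probability scales. The Lebesgue covering theorem shows that one parameter
can traverse its whole range while the summary stays fixed. For linear summaries,
a determinant argument hides an atom more efficiently.
\end{enumerate}

\paragraph{Main Results.}
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item \underline{\emph{Multistage optimization} (\textbf{Theorem~\ref{thm:main}}).}
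The smallest summaries that retain a $1-\eps$ fraction of the optimal value have
the following sizes.
\begin{center}
\begin{tabular}{ll}
\toprule
Information per distribution & Necessary and sufficient size\\
\midrule
Continuous statistics & $\Theta(\log n/\sqrt\eps)$\\
Bits, in addition to the mean & $\Theta(\log n/\sqrt\eps)$\\
Linear statistics, $\eps\ge n^{-1/4}$ & $\Theta(\log n/\eps)$\\
\bottomrule
\end{tabular}
\end{center}
The upper bounds use summaries chosen without knowing the problem. In particular,
every full-information prophet inequality for independent scalar values and linear
rewards, in a known, random, or chosen order, survives with a factor $1-\eps$. The
lower bounds allow summaries designed for the problem and for each position in it.
For smaller $k$, the best guarantee over all multistage problems is
$n^{-\Theta(1/k)}$ up to constant factors (Theorem~\ref{thm:coarse}).
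\item \underline{\emph{Prophet inequalities} (\textbf{Theorem~\ref{thm:prophet}}).}
With $k$ continuous statistics, the optimal single-choice ratio is
$\Theta(\min\{1,k/\log n\})$. For $k=o(\log n)$ it is $(1+o(1))\,2k/\ln n$, and
$k$ upper-tail averages attain this.
\item \underline{\emph{Secretary} (\textbf{Theorem~\ref{thm:secretary}}).}
Asymptotically, $o(\log n)$ continuous statistics are no better than no
information, while $\omega(\log n)$ are as good as the distributions.
\item \underline{\emph{Posted pricing} (\textbf{Theorem~\ref{thm:pricing}}).}
Every finite continuous summary fails against every price lottery.
\end{enumerate}

\subsection{Related Work}

\paragraph{Moments and other summaries.}
The closest papers are \cite{CCLVZ26,CRZ26}. Their lower bounds concern one
infinite list of statistics and ours concern all finite continuous lists, so
neither implies the other. We adapt their use of a hidden switch point between
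blocks, and we invoke the Ramsey lemma of \cite{CRZ26}, whose method also appears
in \cite{CDFS19}. Megow, Stein, and Verschae \cite{MSV26} compare bits, quantiles,
moments, and linear measurements for binary search under a single distribution.
They find that suitable linear measurements outperform moments in that problem.

\paragraph{Prophet inequalities with limited information.}
One sample per item gives ratio $1/2$ \cite{RWW20}, and $O_\eps(1)$ samples give
nearly optimal ratios in random and chosen order \cite{CZ24}. The single number
$\E\max_iX_i$ also gives strong guarantees \cite{FJWX26}, as does one quantile for
i.i.d.\ values \cite{LWW22}. A sample is random, and the expected maximum depends
on all distributions together. Our results show that summaries which are both
deterministic and computed item by item must have logarithmic size.

\paragraph{Approximation and dimension.}
Geometric rounding is standard in stochastic optimization; see, for example,
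\cite{MNPR20}. Our comparison lemma is an approximate form of monotonicity in the
increasing convex order \cite{MS02}, related to the robustness results in
\cite{DK19,GHTZ21}. The square root comes from classical approximation of convex
sets \cite{Dud74,BI75,Bro76}. Counting continuous real messages is customary in
mechanism design \cite{MR74,NS06} and approximation theory \cite{DHM89}.
Lemma~\ref{lem:cube} is a known fact about the width of a cube \cite{Gro88}, and
Lemma~\ref{lem:linear} uses the determinant potential familiar from linear bandits
\cite{APS11}. The randomized threshold and the switch distribution in
Section~\ref{sec:prophet} follow online search \cite{EFKT01}.

\subsection{Organization}

Section~\ref{sec:prelim} defines the model, and Section~\ref{sec:framework} states
the constructions. Sections~\ref{sec:multistage}--\ref{sec:pricing} apply them to
multistage optimization, prophet inequalities, the secretary problem, and pricing.
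The constructions are proved in Section~\ref{sec:proofs}, and
Section~\ref{sec:conclusion} lists remaining questions.

\section{Preliminaries}\label{sec:prelim}

Values are independent and nonnegative, with finite means. We identify a random
variable with its law and assume $n\ge2$. Define
\[
\varphi_X(t):=\E(X-t)^+,\quad
Q_X(u):=\inf\{t\ge0:\P(X>t)\le u\},\quad
K_X(q):=\int_0^qQ_X(u)\,du.
\]
Thus $K_X(q)/q$ is the average of the top $q$ fraction of $X$. The function $K_X$
is continuous, concave, and nondecreasing on $[0,1]$, with $K_X(0)=0$. Every such
function arises from a law, and
\begin{equation}\label{eq:dual}
\varphi_X(t)=\max_{0\le q\le1}\bigl(K_X(q)-tq\bigr)\qquad(t\ge0).
\end{equation}

\subsection{Background on Summaries}

\begin{definition}
A \emph{summary} is a map $S$ defined on laws. We use three kinds, each of
\emph{size} $k\ge1$.
\begin{itemize}[leftmargin=*]
\item A \emph{continuous summary} takes values in $\R^k$, and for every fixed
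finite probability vector $(p_j)$, the map
$(x_j)\mapsto S(\sum_jp_j\delta_{x_j})$ is continuous.
\item A \emph{bit summary} reports $\E X$ and an arbitrary function of the law
with values in $\{0,1\}^k$.
\item A \emph{linear summary} reports $\E f_1(X),\dots,\E f_k(X)$ for fixed
functions $f_l:\R_+\to\R$.
\end{itemize}
\end{definition}

This continuity requirement is weak. It holds for quantiles, tail averages,
expectations of continuous functions, and all statistics continuous in a
Wasserstein metric. The hard instances for our size lower bounds have finite
support, so the $f_l$ need no regularity or growth condition there.

A \emph{scheme} assigns a summary $S_i$ to each item $i$, all of the same kind and
size. A policy receives the \emph{disclosure} $(S_i(X_i))_{i\le n}$ and no other
prior information about the laws. It may randomize and use everything it observes.

\subsection{Background on Stochastic Optimization Problems}

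\begin{definition}
A \emph{multistage problem} on $n$ items is a known finite rooted tree with three
types of internal node. At a \emph{decision node}, the policy chooses a child. At
a \emph{chance node}, a child is drawn with specified probabilities, independently
of the values. An \emph{observation node} has one child and reveals a specified
$X_i$. No item is revealed twice on a path. Each leaf pays
$\beta+\sum_i\alpha_iX_i$, where the sum is over the items revealed on its path
and the coefficients $\alpha_i,\beta\ge0$ depend on the leaf.
\end{definition}

The model includes online selection under any feasibility constraint, in a fixed,
random, or adaptively chosen order. It also includes online matching with
independent edge weights, adaptive probing under constraints, and offline
maximization after all values are revealed. In the \emph{single-choice problem},
items arrive in the order $1,\dots,n$, and the policy may accept one item at the
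moment it arrives.

Let $V(X)$ be the optimal expected reward when the laws $X=(X_1,\dots,X_n)$ are
known. A scheme \emph{guarantees} $\alpha$ for a problem if some policy earns at
least $\alpha V(X)$ for every $X$. Since $\beta\ge0$, we have $V(cX)\ge cV(X)$ for
$0<c\le1$.

Backward induction under laws $Y$ gives a value function $U_v$ at each node $v$,
defined for all nonnegative vectors of revealed values. The \emph{$Y$-optimal
policy} chooses a child maximizing this function. It can be run on any input.

\section{A Framework for Preserving and Hiding Information}\label{sec:framework}

\subsection{Faithful Summaries}

Write $Y\preceq_\eta X$ if $\varphi_Y(t)\le\varphi_X(t)+\eta t/n$ for all
$t\ge0$.

\begin{lemma}\label{lem:transfer}
Suppose $Y_i\preceq_\eta X_i$ for every $i$. In every multistage problem, the
$Y$-optimal policy earns at least $e^{-\eta}V(Y)$ on $X$. In particular,
$V(X)\ge e^{-\eta}V(Y)$.
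\end{lemma}

\begin{proof}
Call $g:\R_+\to\R_+$ admissible if it is convex and nondecreasing and satisfies
$g(cz)\le cg(z)$ for $c\ge1$. Affine functions with nonnegative coefficients are
admissible, and maxima and expectations preserve admissibility. Hence each $U_v$
is admissible in each revealed coordinate.

An admissible function can be written as $g(z)=g(0)+\int(z-t)^+\,dm(t)$ for a
nonnegative measure $m$ on $\R_+$. Moreover,
$0\le g(z)-zg'_+(z)=g(0)-\int_{[0,z]}t\,dm(t)$, so $\int t\,dm\le g(0)$. Therefore
\begin{equation}\label{eq:step}
\E g(Y_i)\le\E g(X_i)+\frac\eta n\,g(0)\le\Bigl(1+\frac\eta n\Bigr)\E g(X_i).
\end{equation}
Let $h(v)$ count the items still unrevealed at $v$. We claim that, for any
revealed values, the policy's expected reward from $v$ on $X$ is at least
$(1+\eta/n)^{-h(v)}U_v$. This holds at leaves and passes directly through decision
and chance nodes. At an observation node with child $v'$, it follows from
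\eqref{eq:step} applied to $U_{v'}$ as a function of the new coordinate. Apply the
claim at the root.
\end{proof}

Call a summary \emph{$\eta$-faithful} if $S(X)=S(X')$ implies
$(1-\eta)X\preceq_\eta X'$.

\begin{corollary}\label{cor:plugin}
An $\eta$-faithful summary, used for all items, guarantees $1-4\eta$ in every
multistage problem.
\end{corollary}

\begin{proof}
Choose any laws $X'$ consistent with the disclosure and run the
$(1-\eta)X'$-optimal policy. By Lemma~\ref{lem:transfer}, it earns at least
$e^{-\eta}(1-\eta)V(X')$. The same lemma with $X$ and $X'$ exchanged gives
$V(X')\ge e^{-\eta}(1-\eta)V(X)$.
\end{proof}

\begin{theorem}\label{thm:faithful}
For every $\eta\in(0,1/2]$, there are $\eta$-faithful summaries of these kinds:
\begin{enumerate}[label=(\alph*)]
\item a continuous summary of size $O(\log n/\sqrt\eta)$;
\item a bit summary of size $O(\log n/\sqrt\eta)$;
\item a linear summary of size $O(\log(n/\eta)/\eta)$, with continuous test
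functions of at most linear growth.
\end{enumerate}
\end{theorem}

For small $k$ we use tail averages at geometrically spaced levels.

\begin{lemma}\label{lem:coarse}
Let $R=n^{1/(2k)}$ and $r_j=R^{1-2j}$ for $j=1,\dots,k$. The continuous summary
$(K_X(r_j))_{j\le k}$ determines a law $Y$ with $Y\preceq_0X$ and
$X/R\preceq_1Y$.
\end{lemma}

\begin{proof}
Let $K_Y$ be the least concave majorant of
$q\mapsto\max_jK_X(r_j)\min\{1,q/r_j\}$. Concavity and monotonicity of $K_X$ give
$K_Y\le K_X$, so $Y\preceq_0X$. Every $q\in[1/n,1]$ is within a factor $R$ of some
$r_j$, and then
\[
K_X(q)\le K_X(r_j)\max\{1,q/r_j\}\le RK_X(r_j)\min\{1,q/r_j\}\le RK_Y(q).
\]
For any $q\in[0,1]$, put $q'=\max\{q,1/n\}$. Then
$K_X(q)/R-tq\le K_Y(q')-tq'+t/n$, and \eqref{eq:dual} finishes the proof.
\end{proof}

\subsection{Separators}

\begin{lemma}\label{lem:cube}
Let $F:[0,1]^{k+1}\to\R^k$ be continuous. There is a compact connected set on
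which $F$ is constant and some coordinate takes every value in $[0,1]$.
\end{lemma}

Assigning one coordinate to each probability scale gives the following separator.

\begin{theorem}\label{thm:separator}
Fix $R\ge1$ and $\Gamma\ge2$. Let $p_j$ be proportional to $(\Gamma R^2)^{-j}$ for
$j=0,\dots,k$, with $\sum_jp_j=1$, so that $p_0\ge1/2$. For every continuous
summary of size $k$, there are a \emph{level} $w\in\{0,\dots,k\}$ and laws $Z_y$,
$y\in[1,R]$, that all have the same summary and satisfy
\[
\P(Z_y\ge yR^w)\ge p_w,\qquad \E(Z_y-yR^w)^+\le\frac{2p_wR^w}{\Gamma}.
\]
\end{theorem}

For linear summaries, we represent an atom using large coefficients below it and
very small coefficients above it.

\begin{lemma}\label{lem:linear}
Let $a_1,\dots,a_M\in\R^k$ and $H>1$. For all but at most $2k$ indices $j$, we can
write $a_j=\sum_{i\ne j}z_ia_i$ with $|z_i|\le2H$ for $i<j$ and $|z_i|\le2/H$ for
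$i>j$.
\end{lemma}

\section{Value Ambiguity: Multistage Optimization}\label{sec:multistage}

\begin{theorem}\label{thm:main}
There are absolute constants $n_0$ and $\eps_0>0$ such that the following holds
for $n\ge n_0$ and $0<\eps\le\eps_0$. The least size of a scheme that guarantees
$1-\eps$ in every multistage problem on $n$ items is
\begin{enumerate}[label=(\alph*)]
\item $\Theta(\log n/\sqrt\eps)$ for continuous summaries;
\item $\Theta(\log n/\sqrt\eps)$ for bit summaries;
\item $\Theta(\log n/\eps)$ for linear summaries, provided $\eps\ge n^{-1/4}$.
\end{enumerate}
The implied constants are absolute. Each lower bound holds even if the guarantee
is required only for the single-choice problem.
\end{theorem}

The upper bounds follow from Theorem~\ref{thm:faithful} and
Corollary~\ref{cor:plugin} with $\eta=\eps/4$. The lower bounds follow from
Propositions~\ref{prop:continuous} and~\ref{prop:linear} below. Both use the same
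reduction to continuation values.

\begin{lemma}\label{lem:two}
Suppose two assignments of laws to items $2,\dots,n$ have the same disclosure and
optimal single-choice values $V^-<V^+$. Then the scheme guarantees at most
$1-(V^+-V^-)/(4V^+)$ for the single-choice problem.
\end{lemma}

\begin{proof}
Give item $1$ the deterministic value $(V^++V^-)/2$. A policy accepts it with the
same probability $\alpha$ in both instances. Its losses are at least
$\alpha(V^+-V^-)/2$ and $(1-\alpha)(V^+-V^-)/2$, respectively. Both optimal values
are at most $V^+$.
\end{proof}

\subsection{Continuous and Bit Summaries}

We perturb a Pareto law at many thresholds. Each perturbation has relative width
$\delta$ and relative height of order $\delta^2$. Dynamic programming then
accumulates the perturbations that the summaries miss.

\begin{proposition}\label{prop:continuous}
Let $n\ge32$, $W=\lfloor\log_{32}n\rfloor$, and $\delta=\min\{1/48,\,W/(16k)\}$. A
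scheme of continuous or bit summaries of size $k$ guarantees at most
$1-\delta^2/36864$ for the single-choice problem.
\end{proposition}

\begin{proof}
\emph{The family.} Put $\xi=\delta^2/8$ and $t_j=(1+\delta)^j$. Choose $M$ with
$t_M\ge4^{W+1}$. For $\theta\in[0,1]^M$, set $\theta_0=\theta_{M+1}=0$ and
\[
q_j=t_j^{-2},\qquad K_j=(2+\xi\theta_j)/t_j\quad(0\le j\le M+1),
\qquad q_{M+2}=K_{M+2}=0.
\]
Let $X_\theta$ equal $x_j:=(K_j-K_{j+1})/(q_j-q_{j+1})$ with probability
$q_j-q_{j+1}$, for $0\le j\le M+1$. The probabilities are fixed, the atoms are
continuous in $\theta$, and the mean is always $2$. We have $x_{M+1}=2t_{M+1}$.
For $j\le M$, the inequality $1-(1+\delta)^{-2}\ge\delta$ gives
\[
\frac{x_j}{t_j}=1+\frac{\delta}{2+\delta}
+\xi\,\frac{\theta_j-\theta_{j+1}/(1+\delta)}{1-(1+\delta)^{-2}}
\in\Bigl[1+\frac\delta3,\ 1+\frac{2\delta}3\Bigr].
\]
Thus the atoms interlace the $t_j$, and
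$\varphi_\theta(t):=\varphi_{X_\theta}(t)=\max_j(K_j-q_jt)$. For $1\le j\le M$,
call $[t_j,(1+\delta/3)t_j]$ the \emph{core} of $j$. On this core,
\begin{equation}\label{eq:core}
\varphi_\theta(t)=K_j-q_jt=\varphi_0(t)+\xi\theta_j/t_j.
\end{equation}
Also, for $1\le t\le t_M$,
\begin{equation}\label{eq:pareto}
\varphi_\theta(t)\le\frac{(2+\xi)^2}{4t}\le\frac2t,\qquad
\P(X_\theta>t)\le\frac{(1+\delta)^2}{t^2}\le\frac2{t^2}.
\end{equation}

\emph{Hidden indices.} Call $j\in\{1,\dots,M\}$ hidden for item $i$ if
$S_i(X_{\theta^-})=S_i(X_{\theta^+})$ for some $\theta^\pm$ with $\theta^-_j=0$
and $\theta^+_j=1$. Among any $k+1$ indices, one is hidden. For continuous
summaries, apply Lemma~\ref{lem:cube} to those coordinates. For bit summaries, two
of the $2^{k+1}$ vertices of the corresponding subcube share a code.

Consequently, each item has some $w\in\{1,\dots,W\}$ for which at most $k/W$
nonhidden indices satisfy $t_j\in[4^w,4^{w+1})$. Among items $2,\dots,n-1$, at
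least $(n-2)/W\ge16^W/4$ share the same $w$. Put $a=4^w$ and retain $N=a^2/4$ of
them. Number these $0,\dots,N-1$ in reverse arrival order. The other items among
$2,\dots,n-1$ are zero.

\emph{A trajectory through hidden cores.} Give item $n$ a deterministic value
$\tau_0\in[a,2a]$. If all retained items have law $X_0$, the continuation values
satisfy $\tau_{s+1}=\tau_s+\varphi_0(\tau_s)$. By \eqref{eq:pareto}, they stay in
$[a,3a]$. For every $\theta$, the map $t\mapsto t+\varphi_\theta(t)$ has slopes in
$[1-2/a^2,1]$ on $[a,\infty)$, and $(1-2/a^2)^N\ge1/2$. Hence
$\tau_0\mapsto\tau_s$ is increasing and $1$-Lipschitz, and its image
$J_s\subseteq[a,3a]$ is an interval of length at least $a/2$.

The intervals $[t_j,t_{j+1}]$ contained in $J_s$ have total length at least
$a/2-6\delta a\ge3a/8$. Their cores have total length at least $a/8$. Each core
has length at most $\delta a$, so those that are not hidden for retained item $s$
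have total length at most $\delta ak/W\le a/16$.

Call step $s$ useful if $\tau_s$ lies in the core of an index hidden for retained
item $s$. For uniform $\tau_0\in[a,2a]$, the Lipschitz bound shows that each step
is useful with probability at least $1/16$. Fix $\tau_0$ with at least $N/16$
useful steps.

\emph{The two instances.} At a useful step, use the corresponding laws
$X_{\theta^-}$ and $X_{\theta^+}$. At every other step, use $X_0$ in both
instances. The disclosures agree. By \eqref{eq:core}, the continuation values of
the minus instance are exactly $\tau_s$. Write those of the plus instance as
$\tau_s+d_s$. Then $d_0=0$, and \eqref{eq:core} and the slope bound give
inductively
\[
d_{s+1}\ge(1-2/a^2)\,d_s+\frac{\xi}{3a}\,\mathbf 1\{s\text{ is useful}\}\ge0.
\]
Therefore $V^+-V^-\ge\frac12\cdot\frac N{16}\cdot\frac\xi{3a}=a\xi/384$, while
$V^+\le2a+2N/a\le3a$. Lemma~\ref{lem:two} gives relative loss at least
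$\xi/4608=\delta^2/36864$.
\end{proof}

For sufficiently small $\eps$, a guarantee of $1-\eps$ therefore requires
$k\ge W/(3072\sqrt\eps)$.

\subsection{Linear Summaries}

\begin{proposition}\label{prop:linear}
Let $n$ be sufficiently large and $n^{-1/4}\le\eps\le1/17$. A scheme of linear
summaries that guarantees $1-\eps$ for the single-choice problem has size
$\Omega(\log n/\eps)$.
\end{proposition}

\begin{proof}
Set $\delta=17\eps$, $M=\lfloor\ln n/(10\delta)\rfloor$, and $x_j=(1+\delta)^j$.
Then $x_M\le n^{1/10}$. Put $H=20Mx_M/\delta$ and $N=\lceil2HM\rceil+1$. We have
$N=O(n^{0.85}\ln^2n)$, so $N\le(n-2)/2$.

Suppose $k\le M/4$. For an item with vector of test functions $f$, apply
Lemma~\ref{lem:linear} to $a_j=f(x_j)-f(0)$, $1\le j\le M$. At least half the
indices have the stated representation. Hence one index $j$ works for at least $N$
of the items $2,\dots,n-1$. Retain $N$ of them, make the others zero, and give
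item $n$ the deterministic value $x_{j-1}$.

For a retained item with coefficients $z_i$, define two laws. The plus law has
mass $1/N$ at $x_j$ and mass $(-z_i)^+/N$ at each $x_i$ with $i\ne j$. The minus
law has mass $(z_i)^+/N$ at each $x_i$ with $i\ne j$. The total mass specified is
at most $(1+2HM)/N\le1$; put the rest at zero. The two summaries differ by
$(a_j-\sum_{i\ne j}z_ia_i)/N=0$.

In the plus instance, accept the first value at least $x_j$, or else the last
item. This gives $V^+\ge x_{j-1}(1+0.6\delta)$. In the minus instance, even the
expected maximum is at most
\[
x_{j-1}+N\cdot M\cdot\frac{2}{HN}\,x_M=x_{j-1}+\frac{\delta}{10}
\le x_{j-1}(1+0.1\delta).
\]
Thus $(V^+-V^-)/V^+\ge\delta/4$. Lemma~\ref{lem:two} gives loss at least
$\delta/16>\eps$, a contradiction. Hence $k>M/4$.
\end{proof}

\subsection{Fewer Than Logarithmically Many Statistics}

\begin{theorem}\label{thm:coarse}
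The best guarantee that a scheme of continuous summaries of size $k$ achieves in
every multistage problem lies between $e^{-1}n^{-1/(2k)}$ and
$35\,n^{-1/(2k+1)}$.
\end{theorem}

\begin{proof}
Use the laws $Y$ from Lemma~\ref{lem:coarse}. By Lemma~\ref{lem:transfer}, the
$Y$-optimal policy earns at least $V(Y)\ge e^{-1}n^{-1/(2k)}V(X)$.

For the other direction, put $R=n^{1/(2k+1)}/5$ and $\Gamma=4$ in
Theorem~\ref{thm:separator}. We may assume $R\ge1$. Form $(k+1)\lceil R\rceil$
groups, each of $(k+1)\lceil1/p_k\rceil$ items. They use at most
$6(k+1)^24^kR^{2k+1}\le n$ items. The policy must choose a group before observing
anything, and then receives its maximum.

Applying the pigeonhole principle within and then across groups, we find a level
$w$ and $\lceil R\rceil$ groups that each contain $\lceil1/p_w\rceil$ items of
level $w$. Make all other items zero. In a uniformly random one of these groups,
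give each retained item its law $Z_R$. In the others, use $Z_1$. The disclosure
does not depend on the random group. A group with parameter $y$ has expected
maximum between $(1-1/e)yR^w$ and $(y+1)R^w$. The policy therefore averages at
most $4R^w$, while $V\ge(1-1/e)R^{w+1}$. The ratio is at most $7/R$.
\end{proof}

\section{Scale Ambiguity: Prophet Inequalities}\label{sec:prophet}

Single choice loses much less than a general multistage problem. Let $\rho(n,k)$
be the supremum of the ratios to $\E\max_iX_i$ that can be guaranteed in the
single-choice problem with continuous summaries of size $k$. Theorem~\ref{thm:main}
and the classical prophet inequality \cite{Sam84} give $\rho(n,k)\ge(1-\eps)/2$
for some $k=O(\log n/\sqrt\eps)$. The next theorem covers smaller sizes.

\begin{theorem}\label{thm:prophet}
For all $n\ge2$ and $k\ge1$, with $\Lambda=\ln n/(2k)$,
\[
\Lambda-O\bigl(\log(2+\Lambda)\bigr)\le\frac1{\rho(n,k)}\le\Lambda+6.
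\]
In particular, $\rho(n,k)=\Theta(\min\{1,k/\log n\})$, and
$\rho(n,k)=(1+o(1))\,2k/\ln n$ when $k=o(\log n)$. The same bounds hold with
$V(X)$ as the benchmark.
\end{theorem}

\begin{proof}
Write $X^*=\max_iX_i$. Since $V(X)\le\E X^*$, it suffices to analyze the policy
against $\E X^*$ and the hard instances against $V(X)$.

\emph{The policy.} Use Lemma~\ref{lem:coarse}, and compute $u=\E\max_iY_i$.
Taking the maximum after all observations is a multistage problem. Hence
Lemma~\ref{lem:transfer} gives $u\le\E X^*\le Hu$, where $H=e^{\Lambda+1}$. We may
assume $u>0$.

Accepting the first value at least $T$ earns at least
\[
T\,\P(X^*\ge T)+\P(X^*<T)\,\E(X^*-T)^+.
\]
Indeed, each item is reached with probability at least $\P(X^*<T)$, independently
of its value. At $T=u/2$ this expression is at least $u/2$. At $T=2Hu$ it is at
least $\frac12\E(X^*-2Hu)^+$, by Markov's inequality. Consider the measure with
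mass $2$ at each of these thresholds and density $1/T$ on $[u,2Hu]$. The integral
of the reward against it is at least
\[
u+\int_u^{2Hu}\P(X^*\ge T)\,dT+\E(X^*-2Hu)^+\ge\E X^*.
\]
Its total mass is $4+\ln(2H)\le\Lambda+6$. Draw $T$ from the normalized measure.

\emph{The hard instances.} We may assume that $\Lambda$ exceeds a large absolute
constant. Set
\[
A=\lceil\Lambda\rceil,\qquad\Gamma=6A^3,\qquad R=e^\Lambda/(2\Gamma)\ge A.
\]
Apply Theorem~\ref{thm:separator} to every item. Some level $w$ is shared by at
least $n/(k+1)$ items. Put $y_\ell=A(1+1/A)^{\ell-1}$, and let $L$ be the largest
index with $y_L\le R$. Then $A\ln(R/A)\le L\le3A^2$.

From the items of level $w$, form $L$ successive blocks of
$B=\lceil(\ln A)/p_w\rceil\le A/p_w$ items. There are enough items because
\[
LB\le\frac{\Gamma}{2p_w}\le\Gamma(\Gamma R^2)^k
=\frac{\Gamma^{k+1}n}{(2\Gamma)^{2k}}\le\frac n{k+1}.
\]
All remaining items are zero. In instance $\mathcal I_t$, $1\le t\le L$, each item
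of block $\ell$ has its law $Z_{y_\ell}$ if $\ell\le t$, and its law $Z_1$
otherwise. These instances have a common disclosure. Draw $t$ with
$\P(t\ge\ell)=A/y_\ell$.

Fix a policy, and let $\alpha_\ell$ be its probability of stopping in block $\ell$
on $\mathcal I_L$. This probability is the same on $\mathcal I_t$ for every
$t\ge\ell$. Bound an accepted value with law $Z_y$ by $yR^w+(Z_y-yR^w)^+$. The
second terms, summed over all items, have expectation at most
$LB\cdot2p_wR^w/\Gamma\le R^w$. Stopping after block $t$ contributes at most
another $R^w$. The average reward is thus at most
\[
R^w\Bigl(\sum_\ell\alpha_\ell y_\ell\,\P(t\ge\ell)+2\Bigr)\le(A+2)R^w.
\]
A policy that knows $t$ waits for a value at least $y_tR^w$ in block $t$, and
finds one with probability at least $1-1/A$. Also,
\[
\E y_t=A+\sum_{\ell=2}^L(y_\ell-y_{\ell-1})\frac A{y_\ell}
\ge\frac{AL}{A+1}\ge\frac{A^2}{A+1}\ln\frac RA.
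\]
Comparing the two averages shows that the reciprocal of any guarantee is at least
\[
\Bigl(1-\frac1A\Bigr)\frac{A^2}{(A+1)(A+2)}\ln\frac RA
\ge\Bigl(1-\frac4A\Bigr)\bigl(\Lambda-\ln(12A^4)\bigr)
\ge\Lambda-4\ln A-7.\qedhere
\]
\end{proof}

\section{Rank Ambiguity: The Secretary Problem}\label{sec:secretary}

Now the items arrive in uniformly random order, the policy sees labels and values,
and it succeeds if it accepts a maximizer. Let $\sigma(n,k)$ be the optimal
worst-case success probability with continuous summaries of size $k$. Let $s_m$ be
the classical secretary value for $m$ items, so $s_m\to1/e$. Let $\gamma_n$ be the
optimal success probability for $n$ i.i.d.\ uniform values, so
$\gamma_n\to\gamma\approx0.5801$ \cite{GM66}.

We use two known results. Nuti \cite{Nut22} proved that success probability
$\gamma_n$ is achievable for any $n$ known independent atomless laws. The other is
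the following Ramsey lemma.

\begin{lemma}[{\cite[Lemma 6.1]{CRZ26}}]\label{lem:ramsey}
Fix $h\ge m\ge1$ and $\eps>0$. For every sufficiently large finite set of values
and every randomized policy with horizon $m$, there is a subset of size $h$ such
that the policy succeeds with probability at most $s_m+\eps+\binom m2/h$ on
i.i.d.\ uniform draws from that subset.
\end{lemma}

\begin{theorem}\label{thm:secretary}
As $n\to\infty$, we have $\sigma(n,k)\to1/e$ if $k=o(\log n)$, and
$\sigma(n,k)\to\gamma$ if $k=\omega(\log n)$.
\end{theorem}

The classical rule with random tie-breaking and the i.i.d.\ uniform instance give
$s_n\le\sigma(n,k)\le\gamma_n$. It remains to prove one inequality in each regime.

\begin{proof}[Proof for $k=o(\log n)$]
In random order, the policy can learn from frequent low values. We must therefore
keep the low atoms fixed as well as the summary.

Fix $\eps\in(0,1/3)$. Choose $m$ so large that $s_m\le1/e+\eps$ and the following
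holds with $\lambda=(1+\eps)m$: every binomial variable with mean in
$[\lambda,\lambda+1]$ lies in $[m,(1+3\eps)m]$ with probability at least $1-\eps$.
Let $D=2(\lambda+1)/\eps$, and let $p_j$ be probabilities proportional to $D^{-j}$
for $j=0,\dots,k$. For $\theta\in[0,1]^{k+1}$, let $X_\theta$ equal $2j+\theta_j$
with probability $p_j$. We call $j$ the level of the draw.

Call a nonempty open interval $I\subseteq(0,1)$ \emph{free} for $(i,w)$ if there
is a set of parameters on which $S_i(X_\theta)$ and $\theta_0,\dots,\theta_{w-1}$
are constant, while $\theta_w$ takes every value in $I$. Let $O_{i,w}$ be the
union of these intervals. For each $i$, some $O_{i,w}$ is dense in $(0,1)$.
Otherwise, choose nondegenerate closed intervals $J_w$ disjoint from $O_{i,w}$,
and apply Lemma~\ref{lem:cube} to $\prod_wJ_w$. On the resulting connected set,
take the first nonconstant coordinate $w$. The interior of its range is a free
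interval inside $J_w$, a contradiction.

Some $w$ therefore has $O_{i,w}$ dense for at least $n/(k+1)$ items. Retain
$N=\lceil\lambda/p_w\rceil$ of them and make the others zero. This is possible for
large $n$, since $N\le2(\lambda+1)D^k$ and $k=o(\log n)$. Finitely many dense open
sets intersect, so one interval $I$ is free for every retained item. We can thus
choose each item's level-$w$ atom anywhere in $2w+I$ without changing its summary
or its lower atoms.

Mark the retained items whose draws have level $w$. Let $E$ be the event that no
draw has a higher level and that the number of marked items lies in
$[m,(1+3\eps)m]$. It depends only on the levels, and
$\P(E^c)\le2Np_w/D+\eps\le2\eps$.

Given a policy $\pi$ for the common disclosure, define a policy $\pi'$ with
horizon $m$ as follows. It samples the levels and arrival order conditional on $E$
and simulates $\pi$. The unmarked values are known. Its own inputs serve as the
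first $m$ marked values, and it accepts an input when $\pi$ does. Apply
Lemma~\ref{lem:ramsey} to $\pi'$, with $h=\lceil4m^2/\eps\rceil$ and values in
$2w+I$. We obtain a set on which $\pi'$ succeeds with probability at most
$s_m+2\eps$.

Choose the level-$w$ atoms independently and uniformly from this set. Conditional
on $E$, the marked values are distinct except with probability $\eps$. When they
are distinct, their maximum comes after the first $m$ marked arrivals with
probability at most $3\eps$. Outside these two events, success of $\pi$ implies
success of $\pi'$. Thus $\pi$ succeeds with probability at most
$s_m+8\eps\le1/e+9\eps$ on average, and hence for some fixed choice of the laws.
\end{proof}

\begin{proof}[Proof for $k=\omega(\log n)$]
Fix an integer $C\ge2$, assume $n>C$, and set $\delta=C^{-5}$. Report $Q_X$ at the
points $(1+\delta)^{-j}$, $j\ge0$, down to the first that is at most $\delta/n$.
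These are $O_C(\log n)$ continuous statistics. Write $X=Q_X(U)$ with $U$ uniform,
and define $Y$ by rounding $U$ up to the grid. The law of $Y$ is known. For every
upper half-line $A$, open or closed,
\begin{equation}\label{eq:tails}
\P(Y\in A)\le\P(X\in A)\le(1+\delta)\P(Y\in A)+\delta/n.
\end{equation}
Attach independent uniform tie-breakers to the values and order the pairs
lexicographically. Their tail probabilities are convex combinations of open and
closed tails, so they also satisfy \eqref{eq:tails}.

Choose cut points $z_1>\dots>z_{C^3}$ with $\sum_i\P(Y_i>z_j)=j/C^2$. They define
$C^3$ upper bins and one bottom bin. By \eqref{eq:tails}, the vectors of bins
under $X$ and $Y$ have total variation distance at most
$2C^3(\delta C+\delta)\le4/C$.

Number the bins in increasing order of value. Give each item a score equal to its
bin number plus a fresh uniform variable in $[0,1]$. Run Nuti's policy for the
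known score laws under $Y$. Under $Y$, all upper bins are empty with probability
at most $e^{-C}$, and some upper bin contains two items with probability at most
$1/(2C)$. So the policy selects the only occupant of the highest nonempty bin with
probability at least $\gamma_n-2/C$. Under $X$, this event has probability at
least $\gamma_n-6/C$, and it implies success. Let $n\to\infty$ and then
$C\to\infty$.
\end{proof}

\section{Price Ambiguity: Revenue Maximization}\label{sec:pricing}

A price $v$ offered to a buyer with value $X$ earns $v\P(X\ge v)$. This is not a
multistage problem in our sense, and continuous summaries behave differently. The
next theorem is the counterpart, for every finite continuous summary, of the
moment obstruction in \cite{CRZ26}. Its last step is the same averaging over price
intervals. Continuity is essential here, since an optimal price is itself a single
discontinuous statistic.

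\begin{theorem}\label{thm:pricing}
For every continuous summary and every $\eps>0$, there are finitely many laws with
the same summary such that each price lottery earns at most an $\eps$ fraction of
the optimal revenue on one of them.
\end{theorem}

\begin{proof}
Let $k$ be the size of the summary. Choose a prime $r\ge2/\eps$, put
$d=(r-1)(k+1)$, and take $B\ge\max\{2,2(d+1)/\eps\}$. Let $J$ take values in
$\{0,\dots,d\}$, with $\P(J\ge j)=B^{-j}$. For a probability vector
$\lambda=(\lambda_0,\dots,\lambda_d)$, define
$X_\lambda=\max_{i\le J}\lambda_iB^i$. Its optimal revenue is at least
$\max_i\lambda_i\ge1/(d+1)$.

If a price $v>0$ sells with positive probability, let $i$ be the first index with
$\lambda_iB^i\ge v$. Its revenue is $vB^{-i}$. Thus every price outside
$I_\lambda:=\bigcup_{i:\lambda_i>0}(B^{i-1},B^i]$ earns at most $1/B$.

The topological Tverberg theorem \cite{BSS81} states that, for prime $r$, every
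continuous map from the $(r-1)(k+1)$-dimensional simplex to $\R^k$ takes a common
value at $r$ points in pairwise disjoint faces. Apply it to
$\lambda\mapsto S(X_\lambda)$. The $r$ resulting sets $I_\lambda$ are disjoint, so
any lottery gives one of them probability at most $1/r$. Its ratio on that law is
at most $1/r+(d+1)/B\le\eps$.
\end{proof}

\section{Proofs of the Constructions}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:faithful}}

Each summary below determines the mean, so it identifies the law $X=0$. We assume
$\E X>0$ when checking faithfulness. Call
$1,\frac12,\dots,2^{-\lceil\log_2n\rceil}$ the \emph{scales}.

\begin{lemma}\label{lem:criterion}
Let $\eta\in(0,1/2]$. Suppose that, for every scale $r$, every $q\in[0,r]$, and
every $t\ge0$,
\begin{equation}\label{eq:criterion}
K_X(q)-tq\le\varphi_{X'}(t)+\frac\eta4\bigl(K_X(r)+tr\bigr).
\end{equation}
Then $(1-\eta)X\preceq_\eta X'$.
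\end{lemma}

\begin{proof}
Write $K=K_X$, and let $q$ maximize $(1-\eta)K(q)-tq$. The maximum equals
$\varphi_{(1-\eta)X}(t)\ge0$, so $tq\le K(q)$. Let $r$ be the least scale with
$r\ge q$. If $q>r/2$, concavity gives $K(r)+tr\le4K(q)$. Otherwise $r\le1/n$.
Maximality of $q$ then gives $K(r)\le K(q)+2tr$, so $K(r)+tr\le K(q)+3t/n$. In
either case, the error in \eqref{eq:criterion} is at most $\eta K(q)+\eta t/n$.
Rearranging proves the lemma.
\end{proof}

For each scale $r$, define the compact convex set
\[
C_r(X):=\{(x,y)\in[0,1]^2:\ yK_X(r)\le K_X(rx)\}.
\]
If $(x,y)\in C_r(X)$, then $yK_X(r)-trx\le\varphi_X(t)$ by \eqref{eq:dual}.

\paragraph{The continuous summary.}
Put $\delta=\sqrt\eta$. Fix $\lceil3\pi/\delta\rceil$ equally spaced points $w_l$
on the circle of radius $3$ about the origin. Every point of the circle is within
$\delta$ of one of them. Let $z_{r,l}$ be the nearest point to $w_l$ in $C_r(X)$.
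Report $K_X(r)$ and $K_X(r)z_{r,l}$ for all $r,l$. For $X=0$, report zeros. The
size is $O(\log n/\sqrt\eta)$.

When atoms move continuously, $K_X$ varies continuously in the uniform norm. Away
from $X=0$, the sets $C_r(X)$ then vary continuously in Hausdorff distance, and so
do their unique nearest points. At $X=0$, continuity follows because every
reported number is bounded by $\E X$.

We recall the approximation argument of \cite{Dud74,BI75}. Let $u$ be a unit
vector and let $z$ maximize $\langle u,\cdot\rangle$ over $C_r(X)$. The point
$w=z+\lambda u$ lies on the circle for some $\lambda\ge1$. Choose $w_l$ within
$\delta$ of $w$, and put $z'=z_{r,l}$. The nearest-point property gives
$\langle w_l-z',z-z'\rangle\le0$. Hence
\[
\langle u,z-z'\rangle\le\langle w-z,z-z'\rangle
\le\langle w-w_l,z-z'\rangle-|z-z'|^2\le\delta^2/4.
\]
If $X'$ has the same summary, then $K_{X'}(r)=K_X(r)$ and $z'\in C_r(X')$. Take
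$u$ in the direction $(-tr,K_X(r))$, a vector of length at most $K_X(r)+tr$. This
gives \eqref{eq:criterion} and proves (a).

\paragraph{The bit summary.}
Put $\delta=\sqrt{\eta/8}$ and $\mu=\E X$. By Bronshtein's theorem \cite{Bro76},
the nonempty compact convex subsets of the unit square have a $(\delta^2/2)$-net
of size $2^{O(1/\delta)}$ in Hausdorff distance. For each scale, report a net
element within that distance of $C_r(X)$ and the integer
$m_r=\lfloor\delta^{-2}\ln(\mu/K_X(r))\rfloor$. We have $m_1=0$ and
$0\le m_{r/2}-m_r\le\delta^{-2}+1$. Encoding these differences uses
$O(\log(1/\delta))$ bits per scale, so the total size is $O(\log n/\sqrt\eta)$.

If $X'$ has the same summary, then $K_{X'}(r)\ge(1-\delta^2)K_X(r)$, and each
$(x,y)\in C_r(X)$ is within $\delta^2$ of some $(x',y')\in C_r(X')$. Therefore
\[
\varphi_{X'}(t)\ge y'K_{X'}(r)-trx'
\ge yK_X(r)-trx-2\delta^2\bigl(K_X(r)+tr\bigr).
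\]
This gives \eqref{eq:criterion} and proves (b).

\paragraph{The linear summary.}
Let $x_j=(1+\eta)^j$ for $j\in\mathbb Z$. Put $H=32n^2/\eta^3$, and let $\kappa$
be the least integer with $(1+\eta)^\kappa\ge H^2$. For each residue $l$ modulo
$\kappa$, define
\[
f_l(x_j)=\sqrt{x_j}\,\mathbf 1\{j\equiv l\!\!\pmod\kappa\},\qquad f_l(0)=0,
\]
and interpolate linearly between consecutive grid points. These functions are
continuous and satisfy $0\le f_l(x)\le\sqrt x$. Report $\mu=\E X$ and all
$\E f_l(X)$. The size is $\kappa+1=O(\log(n/\eta)/\eta)$.

Obtain $\widehat X$ by randomly rounding each positive value of $X$ to one of its
two neighboring grid points, preserving the mean. This preserves every
$\E f_l(X)$, and it preserves $\varphi_X(s)$ at every grid point $s$.

Consider the window of $\kappa$ consecutive grid points starting at the first one
that is at least $\mu/H$. A grid point outside the window is less than $\mu/H$ or
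at least $\mu H$. Thus
\[
\E\bigl[\sqrt{\widehat X}\,;\ \widehat X\text{ outside the window}\bigr]
\le\sqrt{\mu/H}+\mu/\sqrt{\mu H}=2\sqrt{\mu/H}.
\]
Fix a grid point $s$, and put $\psi(x)=\min\{x,s\}/\sqrt x\in[0,\sqrt s]$. Let
$x^{(l)}$ be the window point in residue class $l$. The quantity
$\sum_l\psi(x^{(l)})\E f_l(X)$ is determined by the summary. It differs from
$\E\min\{\widehat X,s\}=\mu-\varphi_X(s)$ only through points outside the window,
and hence by at most $2\sqrt{s\mu/H}$. Consequently, if $X'$ has the same summary,
\[
|\varphi_X(s)-\varphi_{X'}(s)|\le4\sqrt{s\mu/H}.
\]
For $t\ge\eta\mu$, choose a grid point $s\in[t,(1+\eta)t]$. Since
$s\le t/(1-\eta)$,
\[
\varphi_{(1-\eta)X}(t)\le\varphi_X(s)
\le\varphi_{X'}(t)+4t\sqrt{2/(\eta H)}=\varphi_{X'}(t)+\eta t/n.
\]
For $t<\eta\mu$, we have
$\varphi_{(1-\eta)X}(t)\le(1-\eta)\mu\le\mu-t\le\varphi_{X'}(t)$. This proves
(c).\qed

\subsection{Proofs of the Separators}

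\begin{proof}[Proof of Lemma~\ref{lem:cube}]
The Lebesgue covering theorem states that if a finite open cover of $[0,1]^d$
covers each point at most $d$ times, then one of its members meets two opposite
faces. For each $j\ge1$, cover $\R^k$ by open sets of diameter at most $1/j$, with
each point covered at most $k+1$ times. The connected components of their
preimages under $F$ form an open cover of the cube with the same multiplicity
bound. Pass to a finite subcover. One member meets two opposite faces; let $C_j$
be its closure. Then $C_j$ is compact and connected, and $F(C_j)$ has diameter at
most $1/j$.

Along a subsequence, the pair of faces is fixed and $C_j$ converges in Hausdorff
distance. The limit is compact and connected, meets both faces, and has constant
$F$. Its projection onto the corresponding coordinate is $[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:separator}]
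For $\theta\in[0,1]^{k+1}$, let $X_\theta$ equal $R^{j+\theta_j}$ with probability
$p_j$. Lemma~\ref{lem:cube} gives an index $w$ and a set on which the summary is
constant and $\theta_w$ takes every value. For each $y\in[1,R]$, choose a point of
this set with $R^{\theta_w}=y$, and let $Z_y$ be its law. Atom $w$ equals $yR^w$,
and all lower atoms are at most $R^w$. The higher atoms contribute at most
\[
\sum_{i=1}^{k-w}p_{w+i}R^{w+i+1}
\le p_wR^w\sum_{i\ge1}\Gamma^{-i}R^{1-i}\le\frac{2p_wR^w}\Gamma
\]
to the mean. Both inequalities follow.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
Restrict to the span of the $a_i$. We may assume that its dimension $k'\le k$ is
positive. Define
\[
A_j=H^4\sum_{i<j}a_ia_i^\top+\sum_{i\ge j}a_ia_i^\top,\qquad
\ell_j=a_j^\top A_j^{-1}a_j.
\]
Then $A_{M+1}=H^4A_1$, and the matrix determinant lemma gives
\[
\prod_{j=1}^M\bigl(1+(H^4-1)\ell_j\bigr)=\frac{\det A_{M+1}}{\det A_1}=H^{4k'}.
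\]
Each factor is at least one, so at most $2k$ factors exceed $H^2$. Every other
index satisfies $\ell_j\le1/(H^2+1)\le1/2$. Fix such a $j$.

Put $u=A_j^{-1}a_j$. Let $\omega_i=H^4$ for $i<j$ and $\omega_i=1$ for $i\ge j$,
and set $c_i=\omega_i\langle a_i,u\rangle$. Then $a_j=A_ju=\sum_ic_ia_i$ and
$c_j=\ell_j$. Moreover, $\sum_ic_i^2/\omega_i=u^\top A_ju=\ell_j\le H^{-2}$. Hence
$|c_i|\le H$ for $i<j$ and $|c_i|\le1/H$ for $i>j$. Take
$z_i=c_i/(1-\ell_j)$.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

A summary computed from one distribution cannot know how many competitors that
item will face. It must describe the upper tail at every probability scale between
$1/n$ and $1$, which accounts for the factor $\log n$. The cost of each scale
depends on the form of the information: $\Theta(\eps^{-1/2})$ for continuous
statistics or bits, and $\Theta(\eps^{-1})$ for expectations. At these costs,
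summaries replace distributions throughout multistage optimization with
nonnegative linear rewards.

Our results concern information, and the policies are as hard to compute as their
fully informed counterparts. We have not determined the linear size for
$\eps<n^{-1/4}$ or the exact exponent in Theorem~\ref{thm:coarse}. It would also
be useful to know whether the rate $k/\log n$ extends to matroids, and how much
can be saved when statistics are requested in several rounds.

\end{document}
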